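\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Multi-pulse states by shooting from the vertices]{Multi-pulse states on quantum graphs\\ by shooting from the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kairzhan and Pelinovsky on positive standing waves of the cubic nonlinear Schr\"odinger equation that concentrate on $N$ prescribed edges of a quantum graph. A factorization of the first integral makes the vertex conditions exactly linear, and the state is then obtained from one application of Brouwer's theorem. One of the original constraints on the edge lengths is not needed, and none is needed if the pulses lie on pendant and looping edges. The monotonicity clause of the original statement requires a correction: we prove it when adjacent pulse-carrying edges have matching lengths and show that it is false otherwise. We also compute the Morse index, including the case of pulses on internal edges.
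\end{abstract}

\maketitle

\section{Introduction}

We consider the focusing nonlinear Schr\"odinger (NLS) equation
\[
i\Psi_t+\Delta\Psi+2|\Psi|^2\Psi=0
\]
on a connected quantum graph $\Gamma=\{\E,\V\}$ with finitely many edges, some of which may be half-lines (see \cite{BK,KNP} for background). A standing wave $\Psi=e^{i\epsilon^2t}\Phi$ with a real profile solves
\begin{equation}\label{stat}
-\Phi''+\epsilon^2\Phi-2\Phi^3=0
\end{equation}
on each edge. At the vertices we impose the Neumann--Kirchhoff (NK) conditions: $\Phi$ is continuous, and its outgoing derivatives at each vertex add up to zero. The edgewise $H^2$ functions with these properties form the space $H^2_{\rm NK}(\Gamma)$. The limit of large mass corresponds to $\epsilon\to\infty$.

A bounded edge is \emph{pendant} if one of its ends is free (has degree one), \emph{looping} if its ends coincide, and \emph{internal} otherwise. We write $\ell_e$ for the length of a pendant edge $e$ and for the half-length of a looping or internal edge $e$. As in \cite{KP}, every vertex $v$ other than the free end of a pendant edge has degree $Z_v\geq3$.

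States with one pulse on a prescribed edge were found by constrained minimization in \cite{AST} and by matching elliptic functions in \cite{BMP}. States with several peaks at free ends were obtained in \cite{DGMP}, and with peaks at vertices of odd degree in \cite{CDPS}. Phase plane methods were applied to flower graphs in \cite{KMPX}, and to graphs with equal pendants and loops at one common vertex in \cite{ACT}. Pulses on edges of all three types in a general graph were constructed by Kairzhan and Pelinovsky \cite[Theorem 1]{KP}. Their proof applies the implicit function theorem to two nonlinear Dirichlet-to-Neumann maps, whose existence and $C^1$ asymptotics are taken from \cite{BMP}. We know of no other proof in this generality. All our references to statements in \cite{KP} are to its arXiv version of May 2021.

\emph{The purpose of this work is to prove that theorem using only the initial value problem for \eqref{stat} and Brouwer's fixed point theorem.}

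Fix a set $\E_N$ of $N\geq1$ bounded edges, called \emph{selected}. Their ends, except the free ones, form the set $\V_B$ of \emph{boundary vertices}. Put
\[
\ell_v:=\min\{\ell_e:\ e\in\E_N,\ e\sim v\}\quad(v\in\V_B),\qquad \ell_N:=\min_{e\in\E_N}\ell_e,
\]
where $\sim$ denotes incidence. Let $\ell_{\min}$ be the length of the shortest unselected edge, with $\ell_{\min}=\infty$ if all bounded edges are selected.

\begin{assumption}\label{A1}
For every $v\in\V_B$ we have $\ell_v<\ell_N+\ell_{\min}$.
\end{assumption}

\begin{assumption}\label{A2}
If $e\in\E_N$ is internal, then $\ell_e<\ell_f$ for every other $f\in\E_N$ that shares a vertex with $e$. In particular, no two selected internal edges are adjacent.
\end{assumption}

These are the hypotheses of \cite{KP} without the further constraint $\ell_v<3\ell_N$ imposed there.

\begin{theorem}\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, equation \eqref{stat} has, for all large $\epsilon$, a positive solution $\Phi\in H^2_{\rm NK}(\Gamma)$ with the following properties.
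\begin{enumerate}
\item Each selected edge contains exactly one local maximum of $\Phi$. It lies at the free end of a pendant edge, at the midpoint of a looping edge, and within $O(\epsilon^{-1})$ of the midpoint of an internal edge.
\item There are no other local maxima on $\Gamma$. The function $\Phi$ is strictly convex on each unselected edge, and it decreases exponentially to zero on each half-line.
\item With a constant $C$ independent of $\epsilon$,
\begin{equation}\label{conc}
\|\Phi\|_{L^2(\Gamma\setminus\E_N)}\leq Ce^{-\epsilon\ell_N}\|\Phi\|_{L^2(\E_N)}.
\end{equation}
\item Let $v\in\V_B$ be an end of $e\in\E_N$. If $\ell_e=\ell_v$, then $\Phi$ decreases all the way from its maximum on $e$ to $v$. If $\ell_e>\ell_v$, then it decreases to a single local minimum and increases from there to $v$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
For properties (1)--(3), Assumption \ref{A1} is used only at the ends of selected internal edges. If $\E_N$ consists of pendant and looping edges, then a positive state with these three properties exists for arbitrary lengths.
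\end{remark}

If $\ell_e=\ell_v$ whenever a selected edge $e$ meets $v\in\V_B$, then Theorem \ref{T1} contains the whole conclusion of \cite[Theorem 1]{KP}. That theorem asserts monotonicity also when $\ell_e>\ell_v$. In this case the assertion is false, and no other choice of solution repairs it.

\begin{proposition}\label{P1}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\ell_f>\ell_v$ for some $f\in\E_N$ with an end $v\in\V_B$. Fix $C>0$. For large $\epsilon$, no positive solution $\Phi\in H^2_{\rm NK}(\Gamma)$ of \eqref{stat} satisfies \eqref{conc} and decreases monotonically on every selected edge from a single maximum (at the free end if the edge is pendant, in its interior otherwise) to the boundary vertices.
\end{proposition}

Thus we recover the original statement in every case in which it is true, and we determine the correct shape in the remaining cases.

Our second result concerns the linearized operator $\calL=-\Delta+\epsilon^2-6\Phi^2$ with domain $H^2_{\rm NK}(\Gamma)$. Let $n(\calL)$ be the number of its negative eigenvalues (the Morse index), and let $z(\calL)=\dim\ker\calL$. We call the configuration \emph{exceptional} if all edges of $\Gamma$ are selected, none is internal, and all have the same $\ell_e$.

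\begin{theorem}\label{T2}
Let $\Phi$ be the state constructed in the proof of Theorem \ref{T1}, and let $N_*$ be the number of selected looping edges $e\sim v$ with $\ell_e>\ell_v$. For large $\epsilon$,
\[
n(\calL)=N+N_*.
\]
Moreover, $z(\calL)=0$, unless the configuration is exceptional, in which case $z(\calL)$ is the number of loops.
\end{theorem}

\begin{remark}
For monotone states we have $N_*=0$, which gives the count $n(\calL)=N$ of \cite[Theorem 2]{KP}. Theorem \ref{T2} also covers pulses on internal edges, which were left open there.
\end{remark}

\begin{remark}
The ingredients have well-known sources. The variables \eqref{XY} come from the factorization associated with Bogomolny \cite{Bog}, and Lemma \ref{L1} is an elementary case of Shilnikov's estimates near a saddle \cite{Shi}. Relation \eqref{scat} is the vertex scattering law of linear quantum graphs \cite{BK,KS}; see \cite{GSD} for scattering on nonlinear graphs. The time $T$ in Lemma \ref{L2} is a version of the period function of \cite{KMPX}. Its asymptotics for monotone arcs, and the matching of first integrals on an internal edge, appear in \cite{KP}. The simplification comes from the fact that, in the variables \eqref{XY}, the linear scattering law holds exactly for the nonlinear problem. No boundary value problem has to be solved, and no error term has to be differentiated.
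\end{remark}

Section \ref{S2} contains two lemmas on the initial value problem. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} gives examples and the proof of Proposition \ref{P1}.

\section{Preliminary results}\label{S2}

The substitution $\Phi=\epsilon U(\epsilon\,\cdot)$ multiplies all lengths by $\epsilon$, preserves the NK conditions and \eqref{conc}, and turns \eqref{stat} into
\begin{equation}\label{ode}
u''=u-2u^3.
\end{equation}
The quantity $u^2-u^4-(u')^2$ is conserved, so all solutions are global. One of them is the soliton $\sech z$.

For $|u|\leq\frac12$ put $g(u):=u\sqrt{1-u^2}$. Then $gg'=u-2u^3$ and
\[
\tfrac12\leq1-2u^2\leq g'(u)\leq1,\qquad |u|\leq2|g(u)|.
\]
As long as a solution of \eqref{ode} satisfies $|u|\leq\frac12$, the functions
\begin{equation}\label{XY}
X:=g(u)-u',\qquad Y:=g(u)+u'
\end{equation}
obey
\begin{equation}\label{diag}
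X'=-g'(u)X,\qquad Y'=g'(u)Y.
\end{equation}
We label solutions by $x=X(0)$ and $y=Y(0)$. That is, for $|x|+|y|<\frac12$, the \emph{solution with data $(x,y)$} is defined by
\begin{equation}\label{data}
u(0)=g^{-1}\Big(\frac{x+y}2\Big),\qquad u'(0)=\frac{y-x}2.
\end{equation}
On the whole line it satisfies
\begin{equation}\label{energy}
u^2-u^4-(u')^2=xy.
\end{equation}

The first lemma describes this solution while it is small.

\begin{lemma}\label{L1}
Suppose that $|u|\leq\frac12$ on $[0,t]$; this is the case if $|x|+|y|e^t<\frac12$. Then
\begin{equation}\label{point}
|u(z)|\leq|x|e^{-z/2}+|Y(t)|e^{-(t-z)/2},\qquad 0\leq z\leq t,
\end{equation}
and $X(t)=xe^{-t+\theta}$, $Y(t)=ye^{t-\theta}$, where $\theta:=\int_0^t(1-g'(u))\,dz$ satisfies
\begin{equation}\label{theta}
0\leq\theta\leq2\int_0^tu^2\,dz\leq4\big(x^2+Y(t)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The formulas for $X(t)$ and $Y(t)$ follow by integrating \eqref{diag}. Since $g'\geq\frac12$ and $|u|\leq|X|+|Y|$, we also obtain \eqref{point}. Squaring and integrating \eqref{point} gives \eqref{theta}. Finally, if $|u|$ first reaches $\frac12$ at time $s$, these bounds on $[0,s]$ give $\frac12\leq|x|+|y|e^s$.
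\end{proof}

The second lemma follows the solution up to its first peak. It requires no relation between the sizes of $x$ and $y$.

\begin{lemma}\label{L2}
For all small $(x,y)$ with $y>0$ there are times $0<t_0<T$, depending continuously on $(x,y)$, such that
\[
-|x|\leq u\leq\tfrac12\ \text{ on }[0,t_0],\qquad u'>0\ \text{ on }[t_0,T),\qquad u'(T)=0>u''(T).
\]
As $(x,y)\to0$,
\begin{equation}\label{limit}
ye^T\to4\qquad\text{and}\qquad\max_{0\leq z\leq T}|u(z)-\sech(T-z)|\to0.
\end{equation}
\end{lemma}

\begin{proof}
While $|u|\leq\frac12$, we have $|X|\leq|x|$ and $Y\geq ye^{z/2}$. Since $X+Y=2g(u)$, the solution satisfies $u\geq-|x|$ until it reaches $\frac12$, at a finite first time $t_0$. By Lemma \ref{L1}, $t_0\to\infty$ as $(x,y)\to0$.

We have $u'(t_0)=g(\frac12)-X(t_0)\to g(\frac12)$. The pair $(\frac12,g(\frac12))$ is the Cauchy data of $\sech$ at $-z_0$, where $z_0>0$ and $\cosh z_0=2$. By continuous dependence, $u(t_0+z_0+\cdot)\to\sech$ in $C^2_{\rm loc}(\mathbb R)$. Hence $u'$ has a first zero $T=t_0+z_0+o(1)$ after $t_0$, and $u''(T)\to-1$. Both $t_0$ and $T$ are times of transversal first crossings, so they are continuous in $(x,y)$.

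Fix $R>z_0$. Then $Y(T-R)\to\eta_R:=2\sech R\tanh R$, and Lemma \ref{L1} with $t=T-R$ gives
\[
ye^T=e^{R+\theta}\,Y(T-R),\qquad 0\leq\theta\leq4\eta_R^2+o(1),\qquad \max_{[0,T-R]}|u|\leq\eta_R+o(1).
\]
Since $\eta_R\to0$ and $e^R\eta_R\to4$ as $R\to\infty$, both limits in \eqref{limit} follow.
\end{proof}

\section{Existence of multi-pulse states}\label{S3}

Here we prove Theorem \ref{T1}. Regard each looping or internal edge as two \emph{arms} $h$ and $\bar h$, which start at its two ends and point towards each other. A half-line is one arm. A pendant edge is one arm $h=\bar h$ pointing towards the free end. Thus $Z_v$ arms start at each vertex $v$ that is not free. For an arm $h$ of a bounded edge $e$, put $\ell_h:=\ell_e$ and $L_h:=\epsilon\ell_e$.

\subsection{The vertex conditions}
Assign a small number $y_h$ to every arm, and set
\begin{equation}\label{scat}
\mu_v:=\frac1{Z_v}\sum_{h\sim v}y_h,\qquad x_h:=2\mu_v-y_h\quad(h\sim v).
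\end{equation}
Let $u_h$ be the solution with data $(x_h,y_h)$. By \eqref{data},
\begin{equation}\label{slope}
u_h(0)=g^{-1}(\mu_v),\qquad u_h'(0)=y_h-\mu_v.
\end{equation}
Therefore \emph{the NK conditions at $v$ hold for every choice of $\vec y=(y_h)$.} It remains to choose $\vec y$ so that the arms fit together.

\subsection{The fixed point}
Call two arms of pendant or looping edges \emph{twins} if they start at the same vertex, have the same $\ell_h$, and are both selected or both unselected. Put $\delta:=e^{-\epsilon\ell_N}$. Let $\K$ be the nonempty compact convex set of all $\vec y$ that take equal values on twins and satisfy
\[
\begin{cases}
y_h=0&\text{on half-lines},\\
|y_h|\leq20\,\delta e^{-2L_h}&\text{on unselected bounded edges},\\
2\leq e^{L_h}y_h\leq6&\text{on selected edges}.
\end{cases}
\]
From now on $\epsilon$ is large, and all estimates are uniform on $\K$.

We have $|y_h|\leq6\delta$ and $|x_h|\leq18\delta$ for every arm. On an unselected bounded edge, Lemma \ref{L1} applies with $t=L_h$ and defines $\theta_h=O(\delta^2)$. On a selected edge, Lemma \ref{L2} defines $T_h$, and $A_h:=y_he^{T_h}\to4$.

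Call an arm $h\sim v\in\V_B$ \emph{leading} if it is selected and $\ell_h=\ell_v$. All other arms at $v$ have $y_h=o(e^{-\epsilon\ell_v})$; for unselected bounded edges this follows from $2\ell_h\geq\ell_{\min}$ and Assumption \ref{A1}. By Assumption \ref{A2}, an arm of a selected internal edge is the only leading arm at its vertex. At the remaining boundary vertices the leading arms are twins. Hence, if $m_v$ is the number of leading arms at $v$,
\begin{equation}\label{mean}
\mu_v=\Big(\frac{m_v}{Z_v}+o(1)\Big)y_h\qquad\text{for every leading arm }h\sim v.
\end{equation}
In particular, on a selected internal edge,
\[
r_h:=-\frac{x_h}{y_h}\to1-\frac2{Z_v}\in\big[\tfrac13,1\big).
\]
Put $r_h:=1$ on the other selected edges, and define a continuous map $F$ on $\K$ by
\[
F_h(\vec y):=
\begin{cases}
0&\text{on half-lines},\\
x_{\bar h}\,e^{-2L_h+\theta_h+\theta_{\bar h}}&\text{on unselected bounded edges},\\
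e^{-L_h}(A_hA_{\bar h})^{1/2}(r_{\bar h}/r_h)^{1/4}&\text{on selected edges}.
\end{cases}
\]
In the second line, $|F_h|\leq(18+o(1))\delta e^{-2L_h}$. In the third, $e^{L_h}F_h$ tends to a number in $[4\cdot3^{-1/4},4\cdot3^{1/4}]\subset(2,6)$. Twins receive equal values. Thus $F(\K)\subset\K$, and Brouwer's theorem gives a point $\vec y=F(\vec y)$.

\subsection{Joining the arms}
On an unselected bounded edge, the equations $y_h=F_h$ and $y_{\bar h}=F_{\bar h}$ say that $Y_h=X_{\bar h}$ and $Y_{\bar h}=X_h$ at $z=L_h$. By \eqref{XY}, this means
\[
u_h(L_h)=u_{\bar h}(L_h),\qquad u_h'(L_h)=-u_{\bar h}'(L_h).
\]
So the two arms join smoothly at the midpoint, or, if $h=\bar h$, the Neumann condition holds at the free end. On a half-line $Y_h\equiv0$, and $u_h$ decays exponentially by \eqref{point}.

On a selected edge, the product of the same two equations gives $T_h+T_{\bar h}=2L_h$. For a pendant or looping edge we have $u_h=u_{\bar h}$, so the peak lies at the free end or at the midpoint. For an internal edge, the quotient of the equations gives $r_hy_h^2=r_{\bar h}y_{\bar h}^2$, that is, $x_hy_h=x_{\bar h}y_{\bar h}$. The heights $u_h(T_h)$ and $u_{\bar h}(T_{\bar h})$ are close to $1$, where $u^2-u^4$ is injective, so they coincide by \eqref{energy}. The arms therefore join smoothly at their common peak, and $T_h=\ln(A_h/y_h)=L_h+O(1)$.

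We have obtained a solution $U\in H^2_{\rm NK}$ of \eqref{ode} on the rescaled graph.

\subsection{Properties of the solution}
By Lemmas \ref{L1} and \ref{L2}, $U\geq-O(\delta)$ everywhere and $U=O(\delta)$ on the unselected edges. At any local extremum of $U$ all outgoing derivatives vanish, since they have one sign and add up to zero. If $U$ were not positive, it would attain a minimum $c\in(-\frac12,0]$. The case $c<0$ is impossible, because $U''=c-2c^3<0$ at that point. If $c=0$, then the zero set of $U$ is open by uniqueness for \eqref{ode}. It is also closed, so $U\equiv0$, which is false. Hence $U>0$.

It follows that $U''>0$ wherever $U\leq\frac12$, so no such point is a local maximum. By Lemma \ref{L2}, the only other critical points are the $N$ peaks. On half-lines $U'=-g(U)<0$. This proves (1) and (2). The $L^2$ norm of $U$ is $O(\delta)$ on the unselected edges by \eqref{theta}, and it is bounded below on the selected ones by \eqref{limit}. This proves (3).

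On a selected arm, $u_h'$ is strictly increasing on $[0,t_0]$ and positive on $[t_0,T_h)$. So it has no zero in $(0,T_h)$ if $u_h'(0)\geq0$, and exactly one otherwise. By \eqref{slope} and \eqref{mean},
\begin{equation}\label{sign}
\begin{cases}
u_h'(0)<0&\text{if }\ell_h>\ell_v,\\
u_h'(0)>0&\text{if }\ell_h=\ell_v\text{ and }m_v<Z_v,\\
u_h'(0)=0&\text{if }m_v=Z_v.
\end{cases}
\end{equation}
In the last case all arms at $v$ are twins, so $\mu_v=y_h$ exactly; this is the exceptional configuration. This proves (4) and completes the proof of Theorem \ref{T1}. \qed

\section{Morse index of multi-pulse states}\label{S4}

Here we prove Theorem \ref{T2}. After rescaling, $\calL$ has the quadratic form
\[
Q(W)=\int\big((W')^2+VW^2\big)\,dz,\qquad V:=1-6U^2,
\]
on the continuous $H^1$ functions, and its essential spectrum is contained in $[1,\infty)$.

\subsection{Outline of the proof}
The operator commutes with the reflection of each selected loop. It is therefore the direct sum of its restriction $\calL_0$ to functions that are even on all selected loops and, for each selected loop $e$, its restriction $\calL_e$ to odd functions supported on $e$. Theorem \ref{T2} follows from two claims.

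\medskip
\noindent\textbf{Claim 1.} For a selected loop $e\sim v$, $n(\calL_e)$ equals $1$ if $\ell_e>\ell_v$ and $0$ otherwise, while $z(\calL_e)$ equals $1$ in the exceptional configuration and $0$ otherwise.

\smallskip
\noindent\textbf{Claim 2.} $n(\calL_0)=N$ and $z(\calL_0)=0$.

\subsection{Proof of Claim 1}
The operator $\calL_e$ is equivalent to $-\partial_z^2+V$ on one arm $(0,T_h)$ with Dirichlet conditions. The function $\varphi=u_h'$ solves $\varphi''=V\varphi$ and vanishes at $T_h$. By Sturm's oscillation theorem \cite[Section 5.5]{Teschl}, $n(\calL_e)$ is the number of zeros of $\varphi$ in $(0,T_h)$. Zero is an eigenvalue exactly when $\varphi(0)=0$. The claim now follows from \eqref{sign}.

\subsection{Proof of Claim 2}
The form with potential $1-6\sech^2z$ on $\mathbb R$ takes the value $-4\int\sech^4z\,dz$ on $\sech$. Hence it is negative on some even $\chi\in C_c^\infty(\mathbb R)$. Center a copy of $\chi$ at each peak, using half of it on a pendant edge. These $N$ functions have disjoint supports, and $Q$ is negative on each by \eqref{limit}. Thus $n(\calL_0)\geq N$.

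For the upper bound we use Jacobi's inequality. Let $P$ be continuous, let $\varphi\not\equiv0$ solve $\varphi''=P\varphi$ on $[a,b]$, and let $w\in H^1(a,b)$ vanish at the zeros of $\varphi$. Then
\begin{equation}\label{jacobi}
\int_a^b\big((w')^2+Pw^2\big)\,dz\geq\Big[\frac{\varphi'w^2}{\varphi}\Big]_a^b,
\end{equation}
with equality only if $w/\varphi$ is constant between the zeros. Indeed, the integrand equals $(\varphi'w^2/\varphi)'+\varphi^2((w/\varphi)')^2$. Also, $\varphi'w^2/\varphi\to0$ at each zero $z_*$ of $\varphi$, because the zero is simple and $w^2=o(|z-z_*|)$.

Let $W$ be even on the selected loops. We impose $N$ linear conditions: $W$ vanishes at the peak of each selected internal edge, and at distance $\operatorname{artanh}(1/\sqrt3)$ from the peak of each other selected edge. Write $Q(W)=\sum_hQ_h$, where selected arms end at the peaks, and let $w$ be the restriction of $W$ to an arm $h\sim v$.

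Suppose first that $h$ does not belong to a selected internal edge. We show that
\begin{equation}\label{good}
Q_h\geq\tfrac13W(v)^2+\tfrac14\|w\|_{L^2}^2.
\end{equation}
On $[0,1]$ we have $V\geq\frac23+\frac14$ and $w(0)^2\leq2\int_0^1((w')^2+w^2)\,dz$. It therefore suffices to check that $(w')^2+(V-\frac14)w^2$ has a nonnegative integral over the rest of the arm. This is clear if $h$ is unselected. If $h$ is selected, then $V-\frac14\geq P:=-6\sech^2(T_h-z)$ by \eqref{limit}. Apply \eqref{jacobi} on $[1,T_h]$ with $\varphi=3\tanh^2(T_h-z)-1$. Our condition makes $w$ vanish at the only zero of $\varphi$. The boundary terms are nonnegative because $\varphi'(T_h)=0$ and $\varphi'(1)<0<\varphi(1)$. This proves \eqref{good}.

If $h$ belongs to a selected internal edge, apply \eqref{jacobi} on $[0,T_h]$ with $P=V$ and $\varphi=u_h'$, whose only zero is $T_h$. By \eqref{slope} and \eqref{mean}, we have $0<u_h''(0)\leq\mu_v$ and $u_h'(0)=(Z_v-1+o(1))\mu_v$. Hence
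\begin{equation}\label{bad}
Q_h\geq-\frac{u_h''(0)}{u_h'(0)}\,W(v)^2\geq-\big(\tfrac12+o(1)\big)W(v)^2.
\end{equation}

A vertex that is not free carries at most one arm of type \eqref{bad} and at least two of type \eqref{good}. Since $\frac23>\frac12$, we obtain $Q(W)\geq0$. If $Q(W)=0$, then $W$ vanishes at these vertices and on all arms of type \eqref{good}. On each remaining arm, $w$ is then a multiple of $u_h'$ with $w(0)=0$, so $w=0$. Thus $Q$ is positive definite on a subspace of codimension $N$ in the form domain of $\calL_0$. It follows that $n(\calL_0)+z(\calL_0)\leq N$, which proves Claim 2 and Theorem \ref{T2}. \qed

\section{Examples and counter-examples}\label{S5}

\begin{example}[Flower graph]
Attach a half-line and two selected loops of half-lengths $\ell_1\leq\ell_2$ to one vertex. All hypotheses of \cite{KP} hold. Here $y_j=(4+o(1))e^{-\epsilon\ell_j}$ and $\mu=\frac25(y_1+y_2)$, so the solution enters the second loop with slope
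\[
y_2-\mu=\tfrac15(3y_2-2y_1).
\]
If $\ell_1=\ell_2$, the slope is positive and $n(\calL)=2$, in agreement with \cite{KMPX,KP}. If $\ell_1<\ell_2$, the slope is negative: the solution dips before it climbs to the second peak, and $n(\calL)=3$. The discrepancy with \cite{KP} comes from Lemma 2 there, which asserts a decreasing arc from the peak to any small boundary value $p$. A decreasing arc of length $\epsilon\ell$ requires $p=O(e^{-\epsilon\ell})$, and this fails on the longer loop.
\end{example}

\begin{example}[Dumbbell graph]
Join two loops of half-lengths $\ell_\pm$ by an internal edge of half-length $\ell_0$. By Remark \ref{R1}, a state with one pulse on each loop exists for all values of the three lengths. The state with one pulse on the internal edge has Morse index $1$. If $\ell_0<\ell_\pm$, we may add a pulse on one loop or on both, and the Morse index becomes $3$ or $5$, respectively.
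\end{example}

We finish by showing that the loss of monotonicity cannot be avoided.

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that such solutions exist along a sequence $\epsilon\to\infty$, and let $U$ be their rescalings. We first show that the Cauchy data at the boundary vertices tend to zero.

Solutions of \eqref{ode} with $(u')^2-u^2+u^4\geq1$ change sign on every interval of a certain fixed length. Since $U>0$ and all edges are long, $U$ is uniformly bounded. By \eqref{conc} and \eqref{ode}, on the unselected edges $U$ is $O(\sqrt\epsilon\,\delta)$ in $L^2$, hence in $H^2$ and in $C^1$. Lemma \ref{L1}, applied along a whole edge, and Assumption \ref{A1} give
\begin{equation}\label{small}
y_h=O\big(\sqrt\epsilon\,\delta e^{-\epsilon\ell_{\min}}\big)=o(e^{-\epsilon\ell_v})\qquad\text{for unselected }h\sim v\in\V_B.
\end{equation}
By monotonicity, all selected arms have nonnegative initial slopes. If $v\in\V_B$ meets an unselected edge, the NK conditions show that all Cauchy data at $v$ tend to zero. Otherwise all slopes at $v$ vanish, and $v$ carries a selected pendant or looping edge. On this edge $U$ traces a positive periodic orbit with minimum $U(v)$ and half-period at least $\epsilon\ell_N$, which forces $U(v)\to0$.

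Thus \eqref{scat} and \eqref{slope} hold at the boundary vertices, and $y_h\geq\mu_v>0$ on selected arms. Lemma \ref{L2} applies to these arms, and $T_h$ is the distance from $v$ to the maximum. Therefore
\begin{equation}\label{prod}
y_hy_{\bar h}=(16+o(1))e^{-2L_h}.
\end{equation}
On pendant and looping edges $y_h=y_{\bar h}$; for a loop, the two nonnegative slopes agree by \eqref{energy}.

Now let $f\sim v$ be as in the statement. By Assumption \ref{A2}, $f$ is not internal, so $\mu_v\leq(4+o(1))e^{-\epsilon\ell_f}=o(e^{-\epsilon\ell_v})$. Since $y_h>0$ on selected arms, \eqref{scat} and \eqref{small} show that $x_h$ and $y_h$ are $o(e^{-\epsilon\ell_v})$ for every $h\sim v$. Take a leading arm $h\sim v$. By \eqref{prod}, $y_{\bar h}\,e^{\epsilon\ell_v}\to\infty$, so $h$ belongs to an internal edge. At the other end $v'$ of this edge, every arm $k\neq\bar h$ has $y_k=o(e^{-\epsilon\ell_v})$, by \eqref{small}, \eqref{prod} and Assumption \ref{A2}. Hence
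\[
|x_{\bar h}y_{\bar h}|=\Big(1-\frac2{Z_{v'}}+o(1)\Big)y_{\bar h}^2\gg e^{-2\epsilon\ell_v}\gg|x_hy_h|,
\]
which contradicts \eqref{energy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} R. Adami, E. Serra, and P. Tilli, \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. Partial Differential Equations \textbf{58} (2019), 5.

\bibitem{ACT} F. Agostinho, S. Correia, and H. Tavares, \emph{A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs}, arXiv:2502.14097.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., Providence, RI, 2013.

\bibitem{BMP} G. Berkolaiko, J. L. Marzuola, and D. E. Pelinovsky, \emph{Edge-localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 1295--1335.

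\bibitem{Bog} E. B. Bogomolny, \emph{The stability of classical solutions}, Sov. J. Nucl. Phys. \textbf{24} (1976), 449--454.

\bibitem{CDPS} H. Chen, S. Dovetta, A. Pistoia, and E. Serra, \emph{Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, Nonlinearity \textbf{37} (2024), 075022.

\bibitem{DGMP} S. Dovetta, M. Ghimenti, A. M. Micheletti, and A. Pistoia, \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. \textbf{52} (2020), 2874--2894.

\bibitem{GSD} S. Gnutzmann, U. Smilansky, and S. Derevyanko, \emph{Stationary scattering from a nonlinear network}, Phys. Rev. A \textbf{83} (2011), 033831.

\bibitem{KMPX} A. Kairzhan, R. Marangell, D. E. Pelinovsky, and K. L. Xiao, \emph{Standing waves on a flower graph}, J. Differential Equations \textbf{271} (2021), 719--763.

\bibitem{KNP} A. Kairzhan, D. Noja, and D. E. Pelinovsky, \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.

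\bibitem{KP} A. Kairzhan and D. E. Pelinovsky, \emph{Multi-pulse edge-localized states on quantum graphs}, Anal. Math. Phys. \textbf{11} (2021), 171; arXiv:2105.11938.

\bibitem{KS} T. Kottos and U. Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics \textbf{274} (1999), 76--124.

\bibitem{Shi} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem{Teschl} G. Teschl, \emph{Ordinary Differential Equations and Dynamical Systems}, Amer. Math. Soc., Providence, RI, 2012.

\end{thebibliography}

\end{document}
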